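\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\esc}{\epsilon_{\rm esc}}

\title{Orbits beyond the Escape Perturbation in Integrable and Non-integrable H\'enon-Heiles Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when bounded orbits exist beyond the escape perturbation in the systems
$H=\frac12(\dot x^2+Ax^2+\dot y^2+By^2)+\epsilon(xy^2+\alpha x^3)$, without assuming integrability. For every $\alpha\ge1/3$ we prove that there is a critical value of $B/A$. At or below it, all orbits escape in finite time. Above it, there are stable periodic orbits and open sets of bounded orbits. We find the critical value in closed form for $1/3\le\alpha\le16/3$, and asymptotically for large $\alpha$. The two isolated integrable systems are the end points of the explicit critical curve, and the integrable family $\alpha=2$ crosses it at $B/A=1/12$.
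\end{abstract}

\section{Introduction}

A particle whose energy exceeds the barriers around a potential well is no longer confined by conservation of energy. It may still remain bounded, for example in an island around a stable periodic orbit. The existence of such orbits is usually decided numerically, for one set of parameters at a time.

A standard model for this question is the generalized H\'enon-Heiles Hamiltonian \cite{HH}
\begin{equation}\label{H}
H=\tfrac12(\dot x^2+Ax^2+\dot y^2+By^2)+\epsilon(xy^2+\alpha x^3)=E,
\end{equation}
which we consider for positive $A,B,\alpha,\epsilon,E$. The energy $E$ exceeds that of the equilibrium $(-A/(3\alpha\epsilon),0)$ when $\epsilon$ exceeds the escape perturbation
\[
\esc=\left(\frac{A^3}{54\alpha^2E}\right)^{1/2}.
\]
The integrable cases are \cite{BSV,Fordy}:
\begin{enumerate}
\item[(i)] $\alpha=1/3$, $A=B$;
\item[(ii)] $\alpha=2$, any $A,B$;
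\item[(iii)] $\alpha=16/3$, $A=16B$.
\end{enumerate}
All three are separable \cite{RGC}, and the invariant manifolds of case (ii) were studied by Gavrilov \cite{Gav}.

Tzemos, Contopoulos and Zanias \cite{TCZ} compared the three cases using the second integrals and numerical orbits. For $\epsilon>\esc$ they found only escaping orbits in cases (i) and (iii). In case (ii) they found a loop of bounded orbits, which disappears when $B/A$ falls to about $0.08$. An island beyond the escape perturbation was later computed in the non-integrable case $\alpha=1.5$, $A=B$ \cite{TC}. The same equations describe travelling waves of a KdV--Schr\"odinger system. In that setting Hornick and Pelinovsky \cite{HP} studied local bifurcations of homoclinic orbits, which lie at $\epsilon=\esc$.

In the present paper we treat integrable and non-integrable systems together. An orbit is \emph{bounded} if it exists and is bounded for all real $t$. It \emph{escapes} if $x\to-\infty$ at a finite time. A \emph{symmetric arc} is a periodic orbit that oscillates along an arc symmetric about the $x$-axis, with both ends on the curve of zero velocity (CZV). We distinguish two behaviours.
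\begin{itemize}
\item \emph{Total escape:} for every $\epsilon>\esc$, every orbit escapes in both directions of time.
\item \emph{Survival:} a symmetric arc exists for every $\epsilon>\esc$ close enough to $\esc$. Moreover, for almost every $\epsilon$ in some interval above $\esc$ there is a symmetric arc that is Lyapunov stable on the surface of section. The bounded orbits then contain an open subset of the energy surface.
\end{itemize}
Define
\begin{equation}\label{beta}
\beta(\alpha)=
\begin{cases}
\dfrac{2}{3\alpha}-1, & 0<\alpha\le 2/3,\\[3mm]
\dfrac{\sqrt{1+16/\alpha}-1}{8}-\dfrac1{3\alpha}, & \alpha\ge2/3.
\end{cases}
\end{equation}

\begin{theorem}\label{T1}
For every $\alpha\ge1/3$ there is a number $b_c(\alpha)$ such that total escape holds if $B/A\le b_c$ and survival holds if $B/A>b_c$. We have
\[
b_c(\alpha)=\beta(\alpha)\qquad\text{for } 1/3\le\alpha\le16/3 .
\]
For $\alpha>16/3$ we have $1/(3\alpha)\le b_c\le\beta$, and $\alpha b_c\to5/9$ as $\alpha\to\infty$. For $0<\alpha<1/3$, survival holds for $B/A>\beta(\alpha)-\delta$, with some $\delta=\delta(\alpha)>0$.
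\end{theorem}

\begin{theorem}\label{T2}
Let $\alpha\ge2/3$ and $B/A>b_c$. The values $\epsilon>\esc$ that admit bounded orbits form an interval $(\esc,\epsilon_{\max}]$, where $\epsilon_{\max}$ is finite and nondecreasing in $B$. Each of these values admits a symmetric arc, and almost every value close to $\epsilon_{\max}$ admits a stable one.
\end{theorem}

The second branch of \eqref{beta} coincides with the first bifurcation value of the homoclinic orbit in \cite{HP}. What we add is that it is a global threshold for all orbits at all higher energies when $2/3\le\alpha\le16/3$. It is not the threshold for $\alpha<2/3$ or for large $\alpha$. Our proofs use the maximum principle and shooting. Geometric constructions of periodic orbits in the original H\'enon-Heiles system are surveyed in \cite{CPR}, and our use of a convex hull is in the spirit of \cite{ALL}.

The paper is organized as follows. Section 2 gives general properties of the orbits. Section 3 proves total escape and Section 4 proves survival. Section 5 completes both theorems. Section 6 returns to the integrable cases, and Section 7 contains our conclusions.

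\section{Bounded and escaping orbits}

We use $1/\sqrt A$ as the unit of time and set
\[
v=2+\frac{6\alpha\epsilon x}{A},\qquad w=\frac{\sqrt{12\alpha}\,\epsilon y}{A},\qquad g=\frac1{3\alpha},\qquad \nu=2g-\frac BA .
\]
The equations of motion become
\begin{equation}\label{eq}
\ddot v=v-\tfrac12(v^2+w^2),\qquad \ddot w=(\nu-gv)w,
\end{equation}
with the energy
\begin{equation}\label{h}
h=\frac{\dot v^2}{2}+\frac{\dot w^2}{2g}+U=\frac23\left(\frac{\epsilon^2}{\esc^2}-1\right),\qquad
U=\frac{v^3}6-\frac{v^2}2+\Bigl(v-\frac\nu g\Bigr)\frac{w^2}2 .
\end{equation}
Thus $\epsilon>\esc$ means $h>0$. We allow any real $\nu$. The system is invariant under $w\to-w$ and under time reversal. Every equilibrium has $0\le v\le2$ and $h=v^3/6-v^2/2\le0$.

Let $s>0$ be defined by $s(2s+1)=6g$. The values $\alpha=16/3$ and $\alpha=2/3$ correspond to $(g,s)=(1/16,1/4)$ and $(1/2,1)$, and
\[
B/A>\beta(\alpha)\iff \nu<\min(s,1)^2 .
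\]

\begin{lemma}\label{L1}
Let $f\ge0$ be a $C^2$ function on $[0,\infty)$ with $\dot f(0)\le0$. Suppose that $\ddot f\le c_1f-c_2f^2$ whenever $f\le f(0)$, where $c_2\ge0$ and $c_1\ge\frac23c_2f(0)$. Then
$\dot f(0)^2\le c_1f(0)^2-\frac23c_2f(0)^3$.
\end{lemma}

\begin{proof}
Otherwise $e=\dot f^2-c_1f^2+\frac23c_2f^3$ is initially positive, and $\dot f(0)<0$. While $\dot f<0$, the function $e$ does not decrease, so $\dot f^2\ge e(0)$. Hence $f$ becomes negative.
\end{proof}

\begin{lemma}\label{L2}
(a) An orbit that does not escape in forward time is bounded in forward time.
(b) The union of all bounded orbits is compact, and $0\le v\le3$ on it.
(c) A bounded orbit with $h>0$ has $v>0$, $\inf v<2$ and $w\not\equiv0$.
\end{lemma}

\begin{proof}
The equation for $w$ is linear, so a solution continues while $v$ is bounded. If $v<0$ and $\dot v\le0$ at some time, then $\ddot v\le-v^2/2$ forces escape. If $v>3$ at some time, the orbit later reaches $v=3$ with $\dot v<0$. By Lemma~\ref{L1} with $c_1=1$, $c_2=1/2$, it then enters $v<0$ and escapes. Therefore a non-escaping orbit has $\min(0,v(0))\le v\le3$ for $t\ge0$. Using both directions of time, a bounded orbit has $0\le v\le3$.

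A bound on $v$ gives $|\ddot w|\le\omega^2|w|$ for some $\omega>0$. Hence $|w|\ge|w(t_0)|/2$ on an interval of length $\pi/(3\omega)$ on one side of any $t_0$. On that interval $\ddot v\le1/2-w(t_0)^2/8$. Since $v$ is bounded, this bounds $w(t_0)$. Bounds on positions and accelerations give bounds on velocities. This proves (a). The bounds are the same for all bounded orbits, which proves (b).

For (c), suppose that $v=0$ at some time. This is a minimum, so $\dot v=w=0$ and $\dot w^2=2gh>0$. The first nonzero derivative of $v$ is then $v^{(4)}=-\dot w^2<0$, a contradiction. If $v\ge2$ always, then $v$ is concave and bounded, so $v\equiv2$, $w\equiv0$ and $h<0$. If $w\equiv0$, then $h\le0$ at the minimum of $v$ on the closure of the orbit.
\end{proof}

Let $K_h$ be the compact set formed by the bounded orbits of energy $h$. The limit set of a non-escaping half-orbit lies in $K_h$. Total escape is therefore equivalent to $K_h=\emptyset$ for all $h>0$.

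\section{Total escape}

Suppose that $h>0$ and $K_h\neq\emptyset$. For $0<\sigma\le1$ the function $z=w/v^\sigma$ has a positive maximum on $K_h$, by Lemma~\ref{L2} and symmetry. At that point put $\rho=\dot v/v$ and $X=w^2/(gv^2)>0$. Then $\dot w/w=\sigma\rho$, and \eqref{eq}, \eqref{h} give
\begin{align*}
\frac{d^2\ln z}{dt^2}&=\nu-gv-\sigma\Bigl(1-\frac v2-\frac{gvX}2\Bigr)+\sigma(1-\sigma)\rho^2,\\
(1+\sigma^2X)\rho^2&=\frac{2h}{v^2}+1-\frac v3+(\nu-gv)X .
\end{align*}
Eliminating $\rho$, we obtain the basic inequality
\begin{equation}\label{key}
0\ge(1+\sigma^2X)\frac{d^2\ln z}{dt^2}
=\frac{2\sigma(1-\sigma)h}{v^2}+(\nu-\sigma^2)(1+\sigma X)+v\,\Pi(X),
\end{equation}
where
\[
\Pi(X)=\frac{\sigma(2\sigma+1)}6-g+\frac{\sigma(\sigma^2-g)}2X+\frac{\sigma^3g}2X^2 .
\]

\subsection{Case $\alpha\ge2/3$}

Inequality \eqref{key} is impossible if $\nu\ge\sigma^2$ and $\Pi(X)>0$ for all $X>0$. This proves total escape in three situations.
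\begin{enumerate}
\item[(a)] $1/16\le g\le1/2$ and $\nu\ge s^2$. Take $\sigma=s$. The constant term of $\Pi$ vanishes, and $s^2-g=s(4s-1)/6\ge0$.
\item[(b)] $g<1/16$ and $\nu\ge g$. Take $\sigma=\sqrt g$. The linear term vanishes, and the constant term is $\sigma(1-4\sigma)/6>0$.
\item[(c)] $\nu\ge\gamma g$, with $1/3<\gamma<1$ fixed and $g$ small. Take $\sigma^2=\gamma g$. The discriminant of $\Pi$ is
\[
\tfrac14\sigma^2g^2\left[(1-\gamma)^2-\tfrac43\gamma(2\sigma+1)+8\sigma\right].
\]
It is negative for small $g$, because $(1-\gamma)^2<4\gamma/3$.
\end{enumerate}

\subsection{Case $1/3\le\alpha<2/3$}

Now $1/2<g\le1$, and we assume $\nu\ge1$. Put $\kappa=k^2=2g-1\in(0,1]$, with $k>0$. For $\sigma=1$ we have $\Pi=(1+X)(gX-\kappa)/2$. Hence \eqref{key} gives $gX\le\kappa$ at the maximum of $w/v$, that is,
\[
|w|\le kv\qquad\text{on }K_h .
\]

Start an orbit at a point of $K_h$ where $v$ takes its minimum $v_0$. There $\dot v=0$ and $\ddot v\ge0$. By the symmetries we may assume $\dot w\ge0$ and $w=k\theta v_0$ with $0\le\theta\le1$. The condition $\ddot v\ge0$ reads
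\[
v_0\le\bar v=\frac{2}{1+\kappa\theta^2}.
\]
The function $f=v-w/k$ is nonnegative, has $\dot f(0)\le0$, and satisfies
\[
\ddot f=f-(\nu-1)(v-f)-(1-g)vf-\tfrac12\kappa f^2 .
\]
When $f\le f(0)$ we have $f\le v_0\le v$. Thus Lemma~\ref{L1} applies with $c_1=1-(1-g)v_0$ and $c_2=\kappa/2$. Its last hypothesis holds because $v_0\le2$ gives $c_1-\kappa f(0)/3\ge\kappa/3$.

The lemma bounds $\dot w(0)^2=\kappa\dot f(0)^2$. Inserting this bound in \eqref{h} and using $\nu\ge1$, we find $2h/v_0^2\le\Lambda(v_0)$, where
\[
\Lambda(u)=\frac\kappa g(1-\theta)^2\Bigl[1-(1-g)u-\frac{\kappa(1-\theta)u}3\Bigr]-1+\frac u3+\kappa\theta^2\Bigl(u-\frac1g\Bigr).
\]
The function $\Lambda$ is affine in $u$. Since $\kappa\le g$, we have $\Lambda(0)=(\kappa/g)(1-2\theta)-1\le0$. Substituting $g=(1+\kappa)/2$ gives
\[
-3(1+\kappa)(1+\kappa\theta^2)\Lambda(\bar v)=(1-\kappa)(1+2\kappa)+3\kappa(1-\kappa)\theta^2+8\kappa^2\theta^3\ge0 .
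\]
Hence $\Lambda(v_0)\le0$, which contradicts $h>0$. This proves total escape for $B/A\le\beta$ in this range.

\section{Survival}

\subsection{Orbits starting perpendicularly to the axis}

For $0<a<2$ and $h\ge0$, consider the orbit of energy $h$ with
\[
v(0)=a,\qquad w(0)=\dot v(0)=0,\qquad \dot w(0)>0 .
\]
Since $\ddot v(0)>0$, both $\dot v$ and $\dot w$ are positive on a maximal interval $(0,\tau)$. If $\tau$ is finite, the orbit is of \emph{type V} if only $\dot v$ vanishes at $\tau$, of \emph{type W} if only $\dot w$ vanishes, and of \emph{type Z} if both vanish. By the two symmetries, an orbit of type Z is a symmetric arc of period $4\tau$.

\begin{lemma}\label{L3}
(a) The zeros of $\dot v$ and $\dot w$ at $\tau$ are simple. Hence $\tau$ is continuous where it is finite, and types V and W persist under small changes of $(a,h,\nu)$.

(b) For $h>0$, $\tau$ is finite. For small $a$ the type is V, and $\tau\to0$ as $a\to0$, uniformly for $h$ in compact subsets of $(0,\infty)$.

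(c) If type W occurs at an energy $h>0$, so does type Z. The pairs $(a,h)$ of type Z with $h\ge h_0>0$ form a compact set.
\end{lemma}

\begin{proof}
The velocities $p=\dot v$, $q=\dot w$ satisfy
\begin{equation}\label{lin}
\ddot p=(1-v)p-wq,\qquad \ddot q=(\nu-gv)q-gwp .
\end{equation}
The terms $-wq$ and $-gwp$ are negative on $(0,\tau)$. If $p$ or $q$ had a double zero at $\tau$, variation of constants would make it negative just before $\tau$. This proves (a).

If $\dot v,\dot w$ stayed positive, the orbit would be bounded in forward time by Lemma~\ref{L2}. It would then tend to an equilibrium, which is impossible for $h>0$. For $a=0$ we have $\dot v=-\dot w(0)^2t^3/6+O(t^4)$, and continuous dependence gives the rest of (b).

The interval $0<a<2$ cannot be the union of two disjoint nonempty open sets, which gives the first part of (c). The pairs of type Z form a relatively closed set. On it $h$ is bounded by Lemma~\ref{L2}(b), and $a$ stays away from $0$ by (b). Finally $a$ stays away from $2$ by Lemma~\ref{L2}(b,c), since $v\ge a$ along the orbit.
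\end{proof}

\subsection{Existence of orbits of type W}

\begin{proposition}\label{P1}
Suppose that $\nu<\min(s,1)^2$, or that $g>1$ and $\nu=1$. Then for $h=0$ and some $a$ the orbit is of type W.
\end{proposition}

\begin{proof}
We take $h=0$ and let $a\to0$. Note that $\dot w(0)\le\sqrt g\,a$. While $\dot v\ge0$ we have $\ddot v\le v$, so $\dot v\le v$ and $v\le ae^t$.

\emph{First case.} Suppose that no orbit is of type W. Choose $0<\mu<\lambda<1$ with $\mu<s$ and $\nu<\mu^2$. Put $c=2\sqrt g/\mu$, and fix $\delta>0$ so small that
\[
(1+c^2)\delta/2\le1-\lambda^2,\qquad s\sqrt{1-\delta/3}>\mu .
\]
As long as $v\le\delta$, $\dot w>0$ and $w\le cv$, we have $\ddot v\ge\lambda^2v$ and $\ddot w\le\mu^2w$. Hence $\dot v>0$ and
\[
v\ge a\cosh\lambda t,\qquad \frac{\dot w}{w}\le\mu\coth\mu t,\qquad
\frac wv\le\frac{\sqrt g\,\sinh\mu t}{\mu\cosh\lambda t}\le\frac c2e^{-(\lambda-\mu)t}.
\]
So the condition $w\le cv$ cannot fail. Neither can $\dot w>0$, since the type is not W. Therefore $v$ reaches $\delta$ at a time $t_\delta\ge\ln(\delta/a)\to\infty$. At that time $w\to0$, $\dot w\to0$ and, by \eqref{h}, $\dot v\to\delta\sqrt{1-\delta/3}$.

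After a shift of time, $v$ thus converges on compact intervals to $\hat v=3\,{\rm sech}^2(t/2)$. Here $t_\delta$ corresponds to the time $t_1<0$ with $\hat v(t_1)=\delta$. Along a subsequence, $w/w(t_\delta)$ converges to a solution of
\[
\ddot\eta=(\nu-g\hat v)\eta,\qquad \eta(t_1)=1,\qquad 0\le\dot\eta(t_1)\le\mu .
\]
The function $\phi=\hat v^{\,s}$ solves $\ddot\phi=(s^2-g\hat v)\phi$, and $\dot\phi/\phi=s\sqrt{1-\delta/3}>\mu$ at $t_1$. The Wronskian $\dot\eta\phi-\eta\dot\phi$ is therefore negative at $t_1$, and its derivative $(\nu-s^2)\eta\phi$ is negative while $\eta>0$. Since $\dot\phi(0)=0$, it follows that $\dot\eta$ becomes negative before $t=0$. But $\hat v$ has positive derivative for $t<0$. So for small $a$ the velocity $\dot w$ vanishes before $\dot v$, a contradiction.

\emph{Second case.} Now $k^2=2g-1>g$. Choose $\lambda<1$ with $\sqrt g/\lambda<k$, and $\delta>0$ with $(1+k^2)\delta/2\le1-\lambda^2$. For $z=w/v$ and $m=v^2\dot z=v\dot w-w\dot v$ we have
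\[
\dot m=\tfrac12v^3z(z^2-k^2),\qquad m(0)\le\sqrt g\,a^2 .
\]
While $v\le\delta$ and $0\le z\le k$, we have $\dot v>0$, $v\ge a\cosh\lambda t$ and $m\le m(0)$. Integration gives $z\le\sqrt g/\lambda<k$.

Suppose that $m\ge0$ until $v=\delta$. Then $z\ge z(1)$ for $t\ge1$, and $z(1)\to\sqrt g\tanh1$. The passage from $v=\delta/2$ to $v=\delta$ lasts at least $\ln2$. During it $m$ decreases by an amount bounded below independently of $a$, although $m(0)\to0$. This is impossible, so for small $a$ the function $m$ becomes negative while $\dot v>0$.

From then on $z$ and $m$ decrease while $v,w>0$. We cannot have $\tau=\infty$, for then $v\le3$ and $z$ would reach zero. Finally, $m(\tau)<0$ excludes $\dot v(\tau)=0$. The type is W.
\end{proof}

By Lemma~\ref{L3}, types W and Z then occur for all small $h>0$, and also for all nearby values of $\nu$.

\subsection{Stable periodic orbits}

We use two theorems on fixed points of real analytic area-preserving maps of the plane.
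\begin{itemize}
\item An elliptic fixed point with Diophantine rotation number is stable (R\"ussmann \cite{Rus}).
\item Suppose that both eigenvalues at a fixed point equal $1$, and that the map $(v,p)\mapsto(v',p')$ is given by $p=p'+G_v$, $v'=v+G_{p'}$ with $G=G(v,p')$. If $G$ has a strict extremum there, the point is stable (Sim\'o \cite{Simo}).
\end{itemize}

\begin{proposition}\label{P2}
Suppose that type W occurs for some $h>0$, and let $h_*$ be the supremum of such energies. Then for almost every $h<h_*$ close to $h_*$ there is a stable orbit of type Z.
\end{proposition}

\begin{proof}
\emph{The map.} Near an orbit of type Z, let $M$ be the map at fixed energy from the section $w=0$ to the section $\dot w=0$. We use the coordinates $(v,p=\dot v)$ on both, which is allowed because $\ddot w(\tau)<0$. The map $M$ is analytic and area-preserving. Let $F(a,h)$ be the second component of $M(a,0)$. The types W, V and Z correspond locally to $F>0$, $F<0$ and $F=0$.

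Put $R(v,p)=(v,-p)$. By reversibility, the map between successive crossings of $w=0$ is $P=RM^{-1}RM$, after identifying $w$ with $-w$. Let $M_{ij}$ be the entries of $DM$, so that $M_{21}=F_a$. At a point $(a,0)$ of type Z,
\begin{equation}\label{DP}
DP=\begin{pmatrix}1+2M_{12}F_a&2M_{12}M_{22}\\ 2M_{11}F_a&1+2M_{12}F_a\end{pmatrix}.
\end{equation}

\emph{The sign of $M_{12}$.} We have $M_{12}=\xi(\tau)$, where $(\xi,\eta)$ solves the variational system \eqref{lin} with $\xi=\eta=\dot\eta=0$ and $\dot\xi=1$ at $t=0$. With $p=\dot v$ and $q=\dot w$, put $J=\dot\xi p-\xi\dot p$ and $D=\xi/p-\eta/q$. From \eqref{lin} we get $\dot\eta q-\eta\dot q=-gJ$ and
\[
\dot J=wpq\,D,\qquad \dot D=\Bigl(\frac1{p^2}+\frac g{q^2}\Bigr)J .
\]
Since $J(0)=0$ and $D(0+)=1/\ddot v(0)>0$, both functions are positive and increasing on $(0,\tau)$. Thus $J(\tau)=-\xi(\tau)\ddot v(\tau)>0$, and so $M_{12}>0$.

\emph{The zeros of $F$.} Each positive energy at which type W occurs contains a boundary point of the set of type W, and this point is of type Z. By Lemma~\ref{L3}(c), $h_*$ is finite, and some point $(a_*,h_*)$ of type Z is a limit of points of type W. Near it, $F\le0$ for $h\ge h_*$. In particular $F_a(a_*,h_*)=0$.

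The function $F(\cdot,h_*)$ is not identically zero near $a_*$. Otherwise analytic continuation would make every $a\in(0,2)$ of type Z, contrary to Lemma~\ref{L3}(b). Hence $F(a,h_*)<0$ for $a\ne a_*$ close to $a_*$.

By the Weierstrass preparation theorem and Puiseux's theorem, for $h$ slightly below $h_*$ the nearby zeros of $F$ form finitely many disjoint analytic graphs $a=a_j(h)$ tending to $a_*$. In some strip between them $F$ is positive. We choose a graph across which $F$ changes from positive to negative as $a$ increases. Along it $F_a\le0$, and $F_a\to0$ as $h\to h_*$.

\emph{Stability.} Suppose first that $F_a\not\equiv0$ on this graph. The trace $2+4M_{12}F_a$ of \eqref{DP} is then a nonconstant analytic function of $h$. Near $h_*$ it lies in $(-2,2)$, except at isolated points. The rotation number is therefore Diophantine for almost every such $h$, and R\"ussmann's theorem applies.

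Suppose instead that $F_a\equiv0$ on the graph. Then $M_{11}M_{22}=1$, and $DP$ is a Jordan block with off-diagonal entry $e=2M_{12}M_{22}\ne0$. The generating function is $G=ep'^2/2$ plus terms of order at least three. The curve $M^{-1}\{p=0\}$ is a graph $p=\psi(v)$, and $M_{22}\psi(v)$ has the sign of $-F(v,h)$. On this curve $P=R$. Hence along $p'=-\psi(v)$ we have
\[
G_{p'}=0,\qquad \frac{dG}{dv}=2\psi(v).
\]
Thus $eG$ is strictly convex in $p'$ and minimal on this curve. Along the curve its derivative has the sign of $-F$, which changes from negative to positive. So $eG$ has a strict minimum, and Sim\'o's theorem applies.
\end{proof}

Propositions~\ref{P1} and~\ref{P2} prove survival for $B/A>\beta(\alpha)$ and every $\alpha>0$. For $\alpha<1/3$ they also prove it for $B/A$ equal to or slightly below $\beta$. Together with Section 3, this proves Theorem~\ref{T1} for $\alpha\le16/3$.

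\section{The last bounded orbits for $\alpha\ge2/3$}

Let $C$ be a closed convex set with nonempty interior in the $(v,w)$ plane. Assume that it is symmetric about $w=0$, invariant under translations to the right, and that $a_C=\min_Cv$ lies in $(0,2)$. Consider the orbits of energy $h>0$ at a point of $\partial C$ with $w\ge0$ that are either
\begin{itemize}
\item tangent to a support line, with $\dot w>0$, or
\item at rest, with $\ddot w<0$.
\end{itemize}
We call $C$ a \emph{barrier} at energy $h$ if each such orbit lies in the interior of $C$ at all other nearby times.

\begin{lemma}\label{L4}
If there is a barrier at energy $h$, then type W occurs at energy $h$.
\end{lemma}

\begin{proof}
Suppose not. The arcs $0\le t\le\tau$ of Section 4.1 depend continuously on $a$, and shrink to the origin as $a\to0$. Take the least $a\le a_C$ whose arc meets $C$. This arc avoids the interior of $C$.

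If contact occurs at $0\le t<\tau$, the tangent is a support line and $\dot w>0$. If it occurs at the end of an arc of type V, the tangent is vertical. It is again a support line, since otherwise, by symmetry and convexity, the points just below the contact would be interior. If contact occurs at the end of an arc of type Z, the orbit is at rest with $\ddot w<0$. Each case contradicts the definition of a barrier.
\end{proof}

\begin{proposition}\label{P3}
Let $g\le1/2$, and suppose that $K_h\ne\emptyset$ for some $\nu$ and some $h>0$. Then type W occurs for all $\nu'\le\nu$ and $0<h'<h$.
\end{proposition}

\begin{proof}
Let $S$ be the projection of $K_h$ on the $(v,w)$ plane. Let $C$ be the convex hull of $S$ together with its translates to the right. By Lemma~\ref{L2}, $C$ has the required shape. We show that it is a barrier for $(\nu',h')$.

Let $\ell:v=v_1+rw$ be a support line, and put $f=v-v_1-rw$. On $\ell$, the acceleration $\ddot f$ for the parameter $\nu$ is
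\[
N(w)=v-\tfrac12(v^2+w^2)-r(\nu-gv)w .
\]
This is a quadratic in $w$ with leading coefficient $-\frac12[1+(1-2g)r^2]<0$.

The set $\ell\cap C$ is a point or a segment, with ends in $S$. At a point of $\ell\cap S$, an orbit of $K_h$ has $f=\dot f=0$ and stays in $f\ge0$, so $N\ge0$. If this orbit is not at rest, then $N>0$. Indeed, $N=0$ would force $f^{(3)}=N'\dot w=0$, and then $f^{(4)}=N''\dot w^2<0$. By strict concavity, $N>0$ also at the interior points of the segment. Thus $N>0$ at all points of $\ell\cap C$ where $U_\nu<h$, the subscript showing the parameter in $U$.

Now consider an orbit for $(\nu',h')$ at a point $Q\in\partial C$ with $w\ge0$. There $U_\nu\le U_{\nu'}\le h'<h$. For $r\ge0$, its acceleration satisfies
\[
\ddot f=N+r(\nu-\nu')w\ge N>0 .
\]
All non-horizontal support lines at $Q$ have $r\ge0$ if $w>0$, by symmetry. If $w=0$, the same holds for the tangent line of a smooth boundary point, which is vertical. There are three possibilities.

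If the orbit is at rest with $\ddot w<0$, then $w>0$. Its acceleration points strictly inwards across every support line at $Q$, including a horizontal one. So it enters the interior of $C$.

If the orbit is tangent to $\ell$ and $Q\notin S$, then $Q$ is an interior point of an edge of $C$. The inequality $\ddot f>0$ gives the same conclusion.

If the orbit is tangent to $\ell$ and $Q\in S$, compare it with the orbit of $K_h$ through $Q$, which is also tangent to $\ell$. Both are graphs over $w$, with $d^2f/dw^2=\ddot f/\dot w^2$ at $Q$. The orbit for $(\nu',h')$ has the smaller speed, and its $\ddot f$ is at least as large. Near $Q$ it therefore lies strictly to the right of the other orbit, and hence in the interior of $C$.

Lemma~\ref{L4} completes the proof.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{T1} and~\ref{T2}]
Let $g\le1/2$. By Proposition~\ref{P3} and Lemma~\ref{L3}, total escape fails exactly when type W occurs for some $h>0$. The set of such $\nu$ is open, and contains with each value all smaller ones. By Sections 3 and 4 it is a half-line $\nu<\nu_c$, and on it survival holds. We put $b_c=2g-\nu_c$. For $g<1/16$, Proposition~\ref{P1} and Section 3.1(b) give $s^2\le\nu_c\le g$, that is, $1/(3\alpha)\le b_c\le\beta$.

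For $\nu<\nu_c$, Lemma~\ref{L2}(b) gives a largest energy $h_{\max}$ of bounded orbits. By Proposition~\ref{P3}, it does not decrease when $\nu$ decreases, and type W occurs at every $h\in(0,h_{\max})$. By Lemma~\ref{L3}(c), type Z occurs at every $h\in(0,h_{\max}]$. Proposition~\ref{P2} applies with $h_*=h_{\max}$. This proves Theorem~\ref{T2}.

It remains to show that $\nu_c/g\to1/3$ as $g\to0$, which is equivalent to $\alpha b_c\to5/9$. The upper bound is Section 3.1(c). For the lower bound let $\nu=\gamma g$ with $\gamma<1/3$ fixed. Then $U$ is independent of $g$, and $U(v,1)\ge U(1,1)=(1/3-\gamma)/2>0$ for $v\ge1$.

Let $C$ consist of the points within distance $1$ of the half-line $w=0$, $v\ge1+\delta$. Fix $w_1<1$ close to $1$, and then small $h>0$ and $0<\delta<\sqrt{1-w_1^2}$. All points of $\partial C$ with $U\le h$ then lie on the arc
\[
v=\chi(w)=1+\delta-\sqrt{1-w^2},\qquad |w|\le w_1 .
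\]
On this arc $\ddot v=\delta\sqrt{1-w^2}-\delta^2/2\ge\delta^2/2$, while $\ddot w$ and $\dot w^2$ are $O(g)$. So for small $g$ the function $v-\chi(w)$ has positive second time derivative there, and $C$ is a barrier. Hence $\nu_c>\gamma g$ for small $g$.
\end{proof}

\section{The integrable cases}

\subsection{Cases (i) and (iii)}

Since $\beta(1/3)=1$ and $\beta(16/3)=1/16$, both systems lie exactly on the critical curve. Theorem~\ref{T1} proves the total escape reported in \cite{TCZ}. It also shows that this behaviour is borderline: any increase of $B$, however small, produces stable periodic orbits beyond $\esc$.

\subsection{Case (ii)}

Here $\beta(2)=1/12$, which is the exact form of the value $0.08$ in \cite{TCZ}. For $b=B/A>1/12$ we also have
\begin{equation}\label{emax}
\frac{E\,\epsilon_{\max}^2}{A^3}=\frac{b^2(1-2b)}8+\frac{(12b^2-4b+1)^{3/2}}{96\sqrt3}.
\end{equation}
This formula is implicit in the known separation in parabolic coordinates \cite{Gav,RGC}. We give a short direct proof.

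Scale to $A=\epsilon=1$, so that the escape energy is $1/216$. The parabolas
\[
\varphi=x-x_0-y^2/L=0,\qquad L=4b-1-4x_0>0,
\]
fill the plane except for the half-line $y=0$, $x\ge b-1/4$. The parameter $x_0$ extends continuously to this half-line with the value $b-1/4$. Where $\varphi=\dot\varphi=0$, the equations of motion and \eqref{H} give
\begin{equation}\label{par}
\Bigl(\frac L4+x-x_0\Bigr)\ddot\varphi=\mathcal E(x_0)-E,\qquad
\mathcal E(x_0)=8x_0^3+(3-6b)x_0^2+\Bigl(\frac14-b\Bigr)x_0 .
\end{equation}
We have $\mathcal E(-1/6)=1/216$, $\mathcal E'(-1/6)=b-1/12>0$ and $\mathcal E'(-1/12)=-1/12$. So $\mathcal E$ has its local maximum at a point $x_c\in(-1/6,-1/12)$, and $\mathcal E(x_c)$ is the right-hand side of \eqref{emax}. Since $\mathcal E(0)=0$, this is also its maximum on $x_0\le0$.

Take the smallest $x_0$ reached by the bounded orbits of an energy $E>1/216$. It satisfies $L>0$, since these orbits leave the axis. It also satisfies $x_0\le0$, since $\ddot x<0$ for $x>0$. At the point of contact $\ddot\varphi\ge0$, so $E\le\mathcal E(x_c)$.

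Conversely, $L>0$ at $x_0=x_c$. This is clear for $b\ge1/4$, and otherwise follows from $\mathcal E'(b-1/4)=(b-1/4)(12b-1)<0$. For $E=\mathcal E(x_c)$ the kinetic energy at the vertex is $-L(x_c+6x_c^2)/4>0$. By \eqref{par}, motion along this parabola needs no constraint force, so it is an orbit. It is bounded because the potential tends to $+\infty$ along the parabola. This proves \eqref{emax}.

For $A=E=1$, Eq.~\eqref{emax} gives $\epsilon_{\max}\simeq0.1933$ for $B=1$ and $\epsilon_{\max}\simeq0.2808$ for $B=2$. These agree with the values $0.193$ and $0.281$ in \cite{TCZ}.

\section{Summary and conclusions}

For every $\alpha\ge1/3$, a single critical value of $B/A$ separates total escape from the existence of stable bounded motion beyond the escape perturbation. It is given by \eqref{beta} on the whole interval $1/3\le\alpha\le16/3$, which contains all three integrable cases. The difference between case (ii) and cases (i) and (iii) is thus explained by their positions relative to this curve, and no second integral is needed.

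The two branches of the curve have simple meanings. For $2/3\le\alpha\le16/3$ the threshold is the value $\nu=s^2$, at which the transverse variational equation of the axial homoclinic orbit has a positive decaying solution. For $1/3\le\alpha\le2/3$ it is the value $\nu=1$, at which the two exponents of the unstable axial equilibrium are equal.

Formula \eqref{beta} is not the threshold for any $\alpha<1/3$. It also fails for large $\alpha$, where $\beta\sim2/(3\alpha)$ but $b_c\sim5/(9\alpha)$. We have not determined the exact threshold for $\alpha>16/3$, and for $0<\alpha<1/3$ we have only a sufficient condition for survival. The range $\alpha\le0$, which includes the original H\'enon-Heiles system, is not covered by these arguments.

\end{document}
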